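\documentclass{amsart}

\usepackage{amssymb}

\newtheorem*{introthmA}{Theorem A}
\newtheorem*{introthmB}{Theorem B}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\theenumi}{\roman{enumi}}

\def\KK{{\mathbb K}}
\def\ZZ{{\mathbb Z}}
\def\QQ{{\mathbb Q}}
\def\cC{{\mathcal C}}
\def\cO{{\mathcal O}}
\def\tq{/_{\!\mathrm{tq}}\,}
\def\tdr{\mathrm{tdr}}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\cone}{cone}

\begin{document}

\title{Quotients of toric varieties via Newton polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the theorem of A'Campo-Neuen and Hausen on
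quotients of toric varieties in the category of divisorial varieties.
The main step decomposes an invariant regular map by means of Newton
polytopes, one for each affine chart of the target. It needs only
textbook facts and works for every separated target. As a consequence,
a subtorus action on a toric variety has a categorical quotient in the
category of all varieties if and only if its toric quotient is
surjective. This solves a problem posed by the same authors.
\end{abstract}

\maketitle

\section*{Introduction}

A categorical quotient of a group action is an invariant regular map
through which all other invariant regular maps factor uniquely. It
need not exist, even for a subtorus $H$ of the big torus acting on a
toric variety $X$, see~\cite{AH3}. If only toric morphisms are
admitted, then it does exist: this is the {\it toric quotient\/}
$$ p \colon X \to X \tq H $$
of A'Campo-Neuen and Hausen~\cite{AH1}. One would like to read off
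from $p$ what happens in larger categories.

These authors did so for quasiprojective varieties in~\cite{AH2}, and
for divisorial varieties in~\cite{AH4}. Here a variety is {\it
divisorial\/} if it is covered by affine open sets that are
complements of supports of effective Cartier divisors~\cite{Bo}. They
constructed the {\it toric divisorial reduction\/}
$$ q \colon X \tq H \to (X \tq H)^{\tdr}, $$
that is, the universal toric morphism from $X \tq H$ to a divisorial
toric variety, and proved the following, see~\cite[Theorem~6.2 and
Corollary~6.3]{AH4}:

\begin{introthmA}
Among the $H$-invariant regular maps from $X$ to divisorial varieties
there is a universal one if and only if $q \circ p$ is surjective, and
then $q \circ p$ is the universal one. In particular, for divisorial
$X$, this condition characterizes the existence of a categorical
quotient in the divisorial category.
\end{introthmA}

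The proof in~\cite{AH4} is the only earlier one we know of. Its
central step writes an invariant regular map $f \colon X \to Y$ as an
invariant toric morphism followed by a map defined near the image. For
this, $Y$ is embedded into a smooth toric prevariety by a theorem of
Hausen~\cite{Ha}, the map $f$ is lifted equivariantly to quasiaffine
toric varieties, a good quotient is formed, and this quotient is
enlarged to a toric variety by a theorem of
\'Swi\c{e}cicka~\cite{Sw}. The reduction $q$ comes from a theory of
convex support maps.

The proof given here uses none of these tools. On an affine chart of
$Y$, we write $f$ as $(a_1/a_0, \ldots, a_m/a_0)$ with coprime Laurent
polynomials $a_j$. Their exponents span a polytope, and $f$ extends to
the affine open set $\{a_0 \ne 0\}$ in the toric variety of this
polytope. A comparison of orders of vanishing shows that this
extension has a universal property. Since $Y$ is separated, it follows
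that the cones arising from the various charts form a fan, and this
fan gives the decomposition.

The construction does not need $Y$ to be divisorial. So the same proof
also answers the question left open in~\cite[Problem~7.1]{AH4}:

\begin{introthmB}
The action of $H$ on $X$ has a categorical quotient in the category of
all varieties if and only if $p$ is surjective, and then $p$ is this
quotient.
\end{introthmB}

Several ideas come from earlier work. The closest precursor of our
construction is~\cite[Proposition~2.1]{AH2}, where a map to projective
space is decomposed by splitting its coprime homogeneous coordinates
into monomials. What we add is the local version of this, its
universal property, and the gluing. Separatedness is applied to limits
of one-parameter subgroups as in~\cite[Lemma~2.1]{AH3}. The finiteness
and product argument of Section~\ref{sec:toric} is that
of~\cite[Theorem~3.2]{AH4}, with the support maps removed. The formal
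passage from the decomposition to the theorems follows~\cite{AH2}
and~\cite{AH4}, with a shortcut in the proof of necessity.

Section~\ref{sec:div} fixes notation and contains the little we need
on divisoriality. In Section~\ref{sec:toric} we construct $p$ and $q$.
Section~\ref{sec:chart} treats a single affine chart of the target,
and Section~\ref{sec:dec} glues the charts. Both theorems are proved
in Section~\ref{sec:main}. In Section~\ref{sec:problem} we compare
Theorem~B with the partial results known before.

\section{Toric and divisorial varieties}\label{sec:div}

The ground field $\KK$ is algebraically closed, of any characteristic.
Varieties are irreducible, reduced and separated. In particular, two
regular maps of varieties are equal once they agree on a dense subset.
Toric varieties are normal, and a toric morphism is a regular map that
restricts to a homomorphism of the big tori.

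For a torus $T$, we write $\chi^u$, $u \in M$, for its characters and
$\lambda_v$, $v \in N$, for its one-parameter subgroups. The lattices
of a torus $T'$ are called $M'$ and $N'$. Besides the dictionary
between toric varieties and fans, we use the following facts,
see~\cite[Sections~2.3 and 3.1--3.4]{Fu}. Here $X$ is a toric variety
with big torus $T$, and $x_\sigma$ is the distinguished point of a
cone $\sigma$ of its fan.

\begin{itemize}
\item[(T1)] Let $t \in T$. If $v \in N$ lies in the relative interior
of $\sigma$, then $t\lambda_v(s)$ tends to $t \cdot x_\sigma$ for
$s \to 0$. A character $\chi^u$ is regular at $t \cdot x_\sigma$ if
and only if $u \in \sigma^\vee$.
\item[(T2)] The order of a Laurent polynomial along an invariant prime
divisor of $X$ is the least order of a monomial occurring in it.
\item[(T3)] Every Weil divisor on $X$ is linearly equivalent to an
invariant one.
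\item[(T4)] A lattice polytope $P \subset M_\QQ$ of full dimension
defines a projective toric variety $X_P$ with big torus $T$ and an
ample line bundle on $X_P$. The sections of its $k$-th power are the
Laurent polynomials with exponents in $kP$.
\end{itemize}

We also use that the complement of a nonempty affine open subset of a
variety has pure codimension one~\cite[21.12.7]{EGA}.

For a section $s$ of a line bundle on a variety $Y$, let $Y_s$ be the
set where $s$ does not vanish. The regular functions on $Y_s$ are the
quotients $s'/s^k$, where $k \ge 0$ and $s'$ is a global section of
the $k$-th power of the bundle~\cite[II.5.14]{Hs}. By definition, $Y$
is divisorial if and only if it is covered by affine sets of the form
$Y_s$.

\begin{remark}\label{permanence}
Let $Y$ and $Y'$ be divisorial varieties.
\begin{enumerate}
\item The product $Y \times Y'$ is divisorial: take products of
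sections.
\item A variety with an affine morphism to $Y$ is divisorial: pull
back sections.
\item Open subvarieties of $Y$ are divisorial: the principal open
subset of an affine $Y_s$ defined by $s'/s^k$ is $Y_{ss'}$.
\end{enumerate}
\end{remark}

The next statement is a special case of~\cite[Lemma~1.7]{AH4}. In this
case there is a direct argument.

\begin{lemma}\label{saturation}
Let $X$ be a toric variety with big torus $T$, and let $U \subset X$
be open with $T \subset U$ and $T \cdot U = X$. If $U$ is divisorial,
then so is $X$.
\end{lemma}

\begin{proof}
Let $E$ be an effective Cartier divisor on $U$ such that
$U_E := U \setminus \Supp(E)$ is affine, and let the Weil divisor $D$
be its closure in $X$. By (T3), the set of points where $D$ is locally
principal is $T$-invariant. It contains $U$, so $D$ is Cartier.

The components of $X \setminus U_E$ are prime divisors. They all meet
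$U$, because $U$ contains $T$ and meets every orbit. Hence
$X \setminus U_E = \Supp(D)$. As $E$ and $t \in T$ vary, the affine
sets $t \cdot U_E = X \setminus \Supp(t \cdot D)$ cover $X$.
\end{proof}

\section{Toric reductions}\label{sec:toric}

From now on, $\cC$ denotes either the class of divisorial varieties or
the class of all varieties. Let $X$ be a toric variety with big torus
$T$, and let $H \subset T$ be a closed subgroup. It need not be
connected.

\begin{definition}
A {\it toric $\cC$-reduction\/} of $(X,H)$ is an $H$-invariant toric
morphism $\pi \colon X \to Z$ with $Z \in \cC$ such that every
$H$-invariant toric morphism $X \to X'$ with $X' \in \cC$ is the
composition of $\pi$ with a unique toric morphism $Z \to X'$.
\end{definition}

\begin{proposition}\label{toricred}
A toric $\cC$-reduction of $(X,H)$ exists, and it is dominant.
\end{proposition}

\begin{proof}
Let $\overline{N}$ be the lattice of one-parameter subgroups of $T/H$,
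and let $v_1, \ldots, v_r \in \overline{N}$ be the images of the
primitive ray generators of the fan of $X$. An $H$-invariant toric
morphism $\varphi \colon X \to X'$ with $X' \in \cC$ defines a linear
map $F \colon \overline{N}_\QQ \to N'_\QQ$. For each cone $\sigma$ of
the fan $\Delta'$ of $X'$, set
$$ \sigma^\flat := \cone(v_i; \; F(v_i) \in \sigma). $$
For $\sigma, \tau \in \Delta'$, the cone
$\sigma^\flat \cap F^{-1}(\tau)$ is a face of $\sigma^\flat$, because
$\sigma \cap \tau$ is a face of $\sigma$. So it is generated by the
$v_i$ it contains, which gives
\begin{equation}\label{faces}
\sigma^\flat \cap F^{-1}(\tau) = \sigma^\flat \cap \tau^\flat .
\end{equation}
Thus any two of the cones $\sigma^\flat$ meet in a common face. In
particular they all have the same minimal face $L$. This is a linear
subspace, and $F(L) = 0$ since the cones of $\Delta'$ are strictly
convex.

The cones $\sigma^\flat/L$ and their faces form a fan in
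$\overline{N}/(\overline{N} \cap L)$. Let $Z_\varphi$ be its toric
variety. Every cone of the fan of $X$ is mapped into some
$\sigma^\flat$, so $\varphi$ factors into toric morphisms
$$ X \xrightarrow{\ \pi_\varphi\ } Z_\varphi \longrightarrow X'. $$
The first is dominant and $H$-invariant. The second is affine, since
by~\eqref{faces} the preimage of the affine chart of $\tau$ is the
affine chart of $\tau^\flat/L$. Hence $Z_\varphi \in \cC$.

The map $\pi_\varphi$ is determined by a collection of subsets of
$\{v_1, \ldots, v_r\}$. So only finitely many such maps occur, say
$\pi_1, \ldots, \pi_k$. The target of
$\psi := (\pi_1, \ldots, \pi_k)$ lies in $\cC$. Every $\varphi$
factors through $\psi$, and hence through $\pi := \pi_\psi$. The
factorization is unique because $\pi$ is dominant.
\end{proof}

\begin{remark}\label{identify}
For the class of all varieties, the toric $\cC$-reduction is the toric
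quotient $p$. For the divisorial class and trivial $H$, it is the
toric divisorial reduction. For the divisorial class and arbitrary
$H$, it is $q \circ p$, as one sees by applying the universal
properties of $p$ and $q$ in turn.
\end{remark}

\section{A Chart Lemma}\label{sec:chart}

We show that a rational map from a torus to an affine variety has a
universal regular extension to an open subset of a toric variety.

\begin{lemma}\label{chart}
Let $\psi \colon T' \dashrightarrow V$ be a rational map from a torus
to an affine variety, and assume that no nontrivial one-parameter
subgroup of $T'$ leaves $\psi$ invariant. Then there are a toric
variety $W$ with big torus $T'$ and an affine open subset
$U \subset W$ with $T' \cdot U = W$ such that:
\begin{enumerate}
\item The map $\psi$ is regular on $U$.
\item Let $X$ be any toric variety, with big torus $T$, and let
$\gamma \colon T \to T'$ be a surjective homomorphism. If
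$\psi \circ \gamma \colon X \dashrightarrow V$ is regular at
$x \in X$, then $\gamma \colon X \dashrightarrow W$ is regular at $x$
and maps $x$ into $U$.
\end{enumerate}
\end{lemma}

\begin{proof}
Embed $V$ as a closed subset of $\KK^m$. Since $\KK[M']$ is factorial,
we can write
$$ \psi = (a_1/a_0, \ldots, a_m/a_0), \qquad a_j \in \KK[M'], \qquad
   \gcd(a_0, \ldots, a_m) = 1. $$
Let $A \subset M'$ be the set of all exponents occurring in
$a_0, \ldots, a_m$, and let $P$ be its convex hull. If $v \in N'$ is
constant on $P$, then $\lambda_v$ leaves $\psi$ invariant. So $P$ has
full dimension.

By (T4), the $a_j$ are sections of an ample line bundle on $X_P$. Put
$U := (X_P)_{a_0}$ and $W := T' \cdot U$. Then $U$ is affine, (i)
holds, and $\cO(U)$ is spanned by the functions
$$ \chi^u / a_0^k, \qquad k \ge 0, \quad u \in kP \cap M'. $$

For (ii), regard $M'$ as a sublattice of $M$ by means of $\gamma$. As
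$U$ is affine, it suffices to show that these functions are regular at
$x$. Let $D \subset X$ be a prime divisor through $x$, and let $\nu$
denote the order along $D$. We claim that
$$ \nu(a_0) \; = \; \min_j \nu(a_j) \; = \; \min_{u \in A} \nu(\chi^u). $$
The first equality holds because the $a_j/a_0$ are regular at $x$. If
$D$ misses $T$, then $D$ is invariant and the second equality is (T2).
If $D$ meets $T$, then both minima are zero. Indeed, characters are
units on $T$. Moreover, the common zero set of the $a_j$ has
codimension at least two in $T'$, and hence also in $T$, since all
fibres of $\gamma$ have the same dimension.

Now $\nu(\chi^u)$ is linear in $u$, so the claim gives
$\nu(\chi^u) \ge k\,\nu(a_0)$ for all $u \in kP \cap M'$. Thus
$\chi^u/a_0^k$ has no pole along any prime divisor through $x$. Since
$X$ is normal, it is regular at $x$.
\end{proof}

\section{Decomposition of invariant maps}\label{sec:dec}

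Let $X$, $T$ and $H$ be as in Section~\ref{sec:toric}. The following
extends~\cite[Lemma~5.1]{AH4} to arbitrary targets.

\begin{lemma}\label{decomposition}
Every $H$-invariant regular map $f \colon X \to Y$ to a variety can be
written as $f = h \circ g$, where $g \colon X \to X'$ is a dominant
$H$-invariant toric morphism and $h \colon U \to Y$ is an affine
morphism on an open set $U \subset X'$ containing $g(X)$. If $Y$ is
divisorial, then $X'$ can be taken divisorial.
\end{lemma}

\begin{proof}
Closed embeddings are affine, so we may assume that $f$ is dominant.
Consider the closed subgroup
$$ S := \{ t \in T; \; f(t \cdot x) = f(x) \text{ for all } x \in X \} $$
and the projection $\gamma \colon T \to T' := T/S$. We have
$H \subset S$ and $f\vert_T = f' \circ \gamma$, where
$f' \colon T' \to Y$ is a dominant regular map that no nontrivial
element of $T'$ leaves invariant.

Cover $Y$ by nonempty affine open sets $V_1, \ldots, V_n$, and apply
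Lemma~\ref{chart} to each $f' \colon T' \dashrightarrow V_i$. We get
toric varieties $W_i$ with fans $\Delta_i$ in $N'$, affine open sets
$U_i \subset W_i$, and regular maps $h_i \colon U_i \to V_i$ that
agree with $f'$ on $U_i \cap T'$.

We claim that $\Delta' := \Delta_1 \cup \ldots \cup \Delta_n$ is a
fan. Suppose first that the relative interiors of
$\sigma \in \Delta_i$ and $\tau \in \Delta_j$ share a vector
$v \in N'$. As $U_i$ and $U_j$ meet all orbits of $W_i$ and $W_j$
respectively, a general $t \in T'$ satisfies
$$ x := t \cdot x_\sigma \in U_i, \qquad y := t \cdot x_\tau \in U_j. $$
For $s \to 0$, the curve $c(s) := t\lambda_v(s)$ tends to $x$ in $W_i$
and to $y$ in $W_j$. So $f'(c(s))$ tends to both $h_i(x)$ and
$h_j(y)$. Since $Y$ is separated, we obtain $h_i(x) = h_j(y) \in V_j$.

Thus $f' \colon W_i \dashrightarrow V_j$ is regular at $x$. By
Lemma~\ref{chart}~(ii), so is the map $W_i \dashrightarrow W_j$ given
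by the identity of $T'$. Following $c$, we see that it sends $x$ to
$y$. Hence every character regular at $y$ is regular at $x$, that is,
$\tau^\vee \subset \sigma^\vee$. By symmetry, $\sigma = \tau$.

Now let $\sigma, \tau \in \Delta'$ be arbitrary, and take a lattice
vector $v$ in the relative interior of $\sigma \cap \tau$. The face of
$\sigma$ and the face of $\tau$ having $v$ in their relative interiors
both contain $\sigma \cap \tau$. We have just seen that they coincide.
So they equal $\sigma \cap \tau$, which proves the claim.

The toric variety $X'$ of $\Delta'$ contains the $W_i$ as open
subsets. The $h_i$ agree generically, so they glue to a regular map
$h$ on $U := U_1 \cup \ldots \cup U_n$. Lemma~\ref{chart}~(ii),
applied to $X'$ and the identity of $T'$, gives $h^{-1}(V_i) = U_i$.
So $h$ is affine. Applied to $X$ and $\gamma$, it shows that
$\gamma \colon X \dashrightarrow X'$ is regular on each $f^{-1}(V_i)$,
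with values in $U_i$. So $\gamma$ extends to a dominant $H$-invariant
toric morphism $g \colon X \to X'$ with $g(X) \subset U$. The equation
$f = h \circ g$ holds on $T$ and hence everywhere.

Finally, we have $T' = g(T) \subset U$ and $T' \cdot U = X'$. If $Y$
is divisorial, then so is $U$ by Remark~\ref{permanence}~(ii), and so
is $X'$ by Lemma~\ref{saturation}.
\end{proof}

\section{Reductions and categorical quotients}\label{sec:main}

We keep $X$, $H$ and $\cC$, and we now drop the restriction to toric
morphisms.

\begin{definition}
A {\it $\cC$-reduction\/} of $(X,H)$ is an $H$-invariant regular map
$r \colon X \to Y$ with $Y \in \cC$ such that every $H$-invariant
regular map $X \to Y'$ with $Y' \in \cC$ is the composition of $r$
with a unique regular map $Y \to Y'$.
\end{definition}

\begin{theorem}\label{main}
Let $\pi \colon X \to Z$ be the toric $\cC$-reduction of $(X,H)$. Then
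$(X,H)$ has a $\cC$-reduction if and only if $\pi$ is surjective. In
this case $\pi$ is the $\cC$-reduction.
\end{theorem}

If $X \in \cC$, then a $\cC$-reduction is the same as a categorical
quotient in $\cC$. So, by Remark~\ref{identify}, the two choices of
$\cC$ give Theorems~A and~B:

\begin{corollary}
There is a universal $H$-invariant regular map from $X$ to a
divisorial variety if and only if
$q \circ p \colon X \to (X \tq H)^{\tdr}$ is surjective. This map is
then $q \circ p$. For divisorial $X$, the same holds for the
categorical quotient in the category of divisorial varieties.
\end{corollary}

\begin{corollary}\label{allvarieties}
There is a categorical quotient of $X$ by $H$ in the category of all
varieties if and only if $p \colon X \to X \tq H$ is surjective. This
quotient is then $p$.
\end{corollary}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $f \colon X \to Y$ be an $H$-invariant regular map with
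$Y \in \cC$, and write $f = h \circ g$ as in
Lemma~\ref{decomposition}, with $X' \in \cC$. Then $g = g' \circ \pi$
with a toric morphism $g' \colon Z \to X'$. Setting
$U_f := (g')^{-1}(U)$ and $h_f := h \circ g'$, we obtain an open set
and a regular map
$$ \pi(X) \subset U_f \subset Z, \qquad h_f \colon U_f \to Y,
   \qquad \text{with} \quad f = h_f \circ \pi. $$
If $\pi$ is surjective, then $U_f = Z$ and the factorization is
unique. So $\pi$ is a $\cC$-reduction.

Conversely, let $r \colon X \to Y$ be a $\cC$-reduction, and write
$\pi = \alpha \circ r$ with $\alpha \colon Y \to Z$. For a point
$z \in Z \setminus \pi(X)$, we may regard $\pi$ as a map to
$Z \setminus \{z\}$, which lies in $\cC$. This map also factors
through $r$, so uniqueness of $\alpha$ gives $z \notin \alpha(Y)$.
Thus $\alpha(Y) \subset \pi(X)$.

On the other hand, $\alpha \circ h_r \circ \pi = \pi$ and $\pi$ is
dominant, so $\alpha \circ h_r$ is the inclusion of $U_r$ into $Z$.
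Therefore
$$ U_r \subset \alpha(Y) \subset \pi(X) \subset U_r . $$
So $\pi(X)$ is open in $Z$. It is also invariant under the big torus
$\pi(T)$ of $Z$, and hence it is a toric variety in $\cC$. The
universal property of $\pi$ now gives a toric morphism
$\beta \colon Z \to \pi(X)$ with $\beta \circ \pi = \pi$. As a map to
$Z$, it is the identity on the dense subset $\pi(X)$, and thus
everywhere. This shows $Z = \pi(X)$.
\end{proof}

\section{The problem of A'Campo-Neuen and Hausen}\label{sec:problem}

Corollary~\ref{allvarieties} is the necessary and sufficient condition
asked for in~\cite[Problem~7.1]{AH4}. Over the complex numbers, the
toric quotient by a subtorus $H$ was known to be categorical in three
cases:
\begin{enumerate}
\item $\dim T/H \le 2$, see~\cite{AH3};
\item the fan of $X$ has convex support, see~\cite{Ac};
\item $X \tq H$ has dimension $\dim T/H$, and the support of the fan
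of $X$ is mapped onto the support of the fan of $X \tq H$,
see~\cite{Ac}.
\end{enumerate}

We close with a categorical quotient that satisfies none of these
conditions. It is obtained by adding two rays to the example
of~\cite[Section~5]{AH3}.

\begin{example}
Let $X \subset \KK^6$ be the open toric subvariety whose fan has the
maximal cones $\cone(e_1,e_2)$, $\cone(e_3,e_4)$, $\cone(e_5)$ and
$\cone(e_6)$. Consider
$$ p \colon X \to \KK^3, \qquad
   x \mapsto (x_1x_4x_5,\; x_2x_4x_6,\; x_3x_5x_6), $$
and let $H \subset (\KK^*)^6$ be its kernel, a subtorus of codimension
three.

An $H$-invariant toric morphism from $X$ gives a linear map $F$ on
$\QQ^3$ that sends $\cone(e_1,e_2)$ and $\cone(e_3,e_1+e_2)$ into
cones $\sigma$ and $\tau$ of a fan. The sum $F(e_1)+F(e_2)$ lies in
the face $\sigma \cap \tau$ of $\sigma$, so both summands do. Hence
$F$ maps the positive octant into $\tau$. This shows that $p$ is the
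toric quotient.

The support of the fan of $X$ is not convex, and its image in the
octant has dimension two. However, $p$ is surjective. The six divisors
$\{x_i = 0\}$ reach the six orbits of $\KK^3$ of dimension one or two,
and $\{x_3 = x_4 = 0\}$ is mapped to the origin. So $p$ is a
categorical quotient in the category of all varieties.
\end{example}

\end{document}
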